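\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\bg}{\bar\gamma}
\newcommand{\hg}{\hat\gamma}
\newcommand{\diam}{\operatorname{diam}}

\title{Convergence time of asynchronous consensus with arbitrary bounded
delays and state-dependent gains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how much communication delays can slow down
distributed averaging. The known convergence-time bounds that allow
arbitrary time-varying delays and delay-independent gains are, in the
worst case, exponential in the number $n$ of agents. It is shown that on
every fixed network with reversible weights, the worst-case convergence
time equals the undelayed mixing time up to a constant that does not
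depend on the network. The delays and the individual gains may be chosen
adversarially and may depend on the state. In particular, Metropolis
weights give the optimal order $n^2$. The upper bound extends to
double integrators with nonconvex velocity constraints. It is also shown
that the two other standard polynomial-time guarantees do not survive:
one-step delays make the convergence time exponential on a fixed doubly
stochastic ring, and also for symmetric gossip on a path. The analysis
combines a transformation to augmented stochastic matrices, a
positive-column estimate inside each agent, and an energy identity across
the network.
\end{abstract}

\section{Introduction}
The agreement algorithm \cite{TBA,BT} is a basic routine of distributed
optimization, estimation and formation control. Each agent repeatedly
moves toward an average of the values reported by its neighbors. In
practice these reports are outdated, the agents act at different moments,
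and actuator limits rescale their moves. Convergence is known to tolerate
all of these effects. Much less is known about the time it takes.

Without delays, polynomial bounds are available in three standard
settings. For fixed reversible weights, the convergence time is the mixing
time of a Markov chain \cite{OT,LP}. For fixed directed doubly stochastic
weights, and for switching doubly stochastic weights, article \cite{NOOT}
proved bounds that are essentially quadratic in $n$. With time-varying
delays, convergence was proved under various connectivity conditions in
\cite{BT,BHOT,CB,PC}, and explicit rates were given in \cite{NO} and
recently in \cite{CCP}. However, these rates are obtained by multiplying
weights along paths that cross the network, so the resulting time bounds
are exponential in $n$ or in the depth of the graph. Article \cite{TR}
showed that \emph{constant} delays bounded by $B$ cost at most a factor
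$O(B^2)$ on a fixed network, and it proved convergence for a model with
time-varying delays. When the gains are small compared with $1/B$, the
reversible iteration is an asynchronous gradient method and descent
arguments apply \cite[Sec.~7.5]{BT}, \cite{Tseng}. These arguments fail
for larger gains. To our knowledge, it has remained open whether any of
the three polynomial guarantees survives arbitrary bounded delays when the
gains are not tuned to the delay bound.

In this paper, we answer this question in all three settings. The first
guarantee survives in the strongest form: for every reversible network,
delays and asynchrony change the convergence time by only a constant
factor. The other two fail as soon as some messages are one step late.

Our treatment of state-dependent gains follows Lin, Ren and Gao \cite{LRG}. They
regard a state-dependent nonlinearity as a scalar factor on an agent's
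whole coupling term, absorb it into an augmented stochastic matrix, and
compare that matrix with a smaller auxiliary matrix whose products have a
positive column. A positive column for the whole network is exponentially
small. We therefore use one only \emph{inside each agent}, where it is
independent of $n$. Between agents, we use the fact that scalar factors
and delays affect when the associated random walk jumps, but not where it
jumps. An energy identity then forces any two copies of the walk to occupy
the same agents, and the positive column merges them. The identity is a
discrete form of the duality estimate of Pierre and Schmitt \cite{PS}. The
view of asynchrony as an adversary that schedules two walks is borrowed
from \cite{CTW}, where it leads to hitting times rather than mixing times.

\section{Notations and Preliminaries}
This section collects some standard facts on stochastic matrices (see
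\cite{LP}).

{\bf Notations.} $\|\cdot\|$ is the Euclidean norm and $|\cdot|_1$ is the
$\ell^1$ norm. Measures are row vectors. Inequalities, minima
$\mu\wedge\mu'$, and positive and negative parts $w^\pm$ are taken
entrywise. For a finite family $X$ of points of $\mathbb R^r$, $\diam X$
is their largest distance. $\mathbb P$ and $\mathbb E$ denote probability
and expectation, and $\mathrm{Bin}(l,q)$ is a binomial random variable.

Let $P$ be an irreducible $n\times n$ stochastic matrix, $n\ge2$, with
stationary distribution $\pi$. It is \emph{reversible} if
$\pi_iP_{ij}=\pi_jP_{ji}$ for all $i,j$. In that case $L=I-P$ is
self-adjoint for $\langle f,g\rangle=\sum_j\pi_jf(j)g(j)$, with spectrum
in $[0,2]$. Put $Q=(I+P)/2$ and define
\[
\tm=\min\{t:\ \max_i\tfrac12|Q^t(i,\cdot)-\pi|_1\le\tfrac14\}\ge1 .
\]
For reversible $P$ and $t=\tm$, the Cauchy--Schwarz inequality gives the
well-known separation estimate
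\begin{equation}\label{sep}
\begin{split}
\frac{Q^{2t}(i,j)}{\pi_j}&=\sum_l\frac{Q^t(i,l)Q^t(j,l)}{\pi_l}\\
&\ge|Q^t(i,\cdot)\wedge Q^t(j,\cdot)|_1^2\ge\frac14 .
\end{split}
\end{equation}
We also use Dobrushin's inequality. If any two rows $\mu,\mu'$ of a
stochastic matrix $\Gamma$ satisfy $|\mu\wedge\mu'|_1\ge c$, then
\begin{equation}\label{dob}
\diam(\Gamma X)\le(1-c)\diam X .
\end{equation}

\section{Model and Problem Statement}
Consider $n$ agents with states $x_i(k)\in\mathbb R^r$ and updates
\begin{equation}\label{model}
\begin{split}
x_i(k+1)={}&x_i(k)\\
&+\gamma_i(k)\sum_jP_{ij}\big(x_j(k-\tau_{ij}(k))-x_i(k)\big)
\end{split}
\end{equation}
for $k\ge0$. Here $\gamma_i(k)$ is the gain of agent $i$, and
$\tau_{ij}(k)$ is the age of the value of agent $j$ that it uses.

\begin{assumption}\label{a1}{\rm
The matrix $P$ is irreducible and reversible.}
\end{assumption}

This holds whenever $P_{ij}=a_{ij}/\sum_la_{il}$ for symmetric weights
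$a_{ij}$ on a connected graph.

\begin{assumption}\label{a2}{\rm
There are an integer $B\ge1$ and constants $0<\bg<1$ and
$0<\delta\le\min\{1,B\bg\}$ such that, for all $i,j,k$,
\[
\tau_{ij}(k)\in\{0,\dots,B\},\qquad 0\le\gamma_i(k)\le\bg,
\]
and $\gamma_i(k)+\dots+\gamma_i(k+B-1)\ge\delta$.}
\end{assumption}

Nothing else is required of the gains and delays. They may depend on the
trajectory, because along any one trajectory they are just sequences of
numbers. Thus an agent may be idle, or it may have its step shortened by a
saturation. Link failures and switching links are also covered, provided
that each agent stores the last value received from each neighbor and
these values are at most $B$ steps old. Throughout, $\eta=1-\bg$.

The disagreement
\[
\Delta(k)=\diam\{x_i(k-d):\ 1\le i\le n,\ 0\le d\le B\}
\]
is nonincreasing. The \emph{convergence time} $T(\varepsilon)$ is the
least $k$ such that $\Delta(k)\le\varepsilon\Delta(0)$ for all initial
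histories and all gains and delays satisfying Assumption~\ref{a2}. Our
objective is to determine how $T(\varepsilon)$ depends on the network.

\section{Main Results}
\begin{theorem}\label{t1}{\rm
Under Assumptions \ref{a1} and \ref{a2}, let $\kappa=4B\bg/\delta$.
\begin{itemize}
\item[(a)] For every $0<\varepsilon\le1/2$,
\[
T(\varepsilon)\le\frac{720\,B\kappa^5}{\delta\,\eta^{B+3}}\;
\tm\ln\frac1\varepsilon .
\]
\item[(b)] If $\delta\le1/2\le\bg$, then $T(1/4)\ge B\,\tm$.
\item[(c)] If $n=2$ and $P_{12}=P_{21}=1$, then
$T(1/2)\ge B(\eta^{-B}/4-1)$.
\end{itemize}}
\end{theorem}

\begin{remark}{\rm
For fixed $B$ and $\delta\le1/2\le\bg$, parts (a) and (b) give
$T(1/4)=\Theta(\tm)$ uniformly over all reversible networks. Metropolis
weights have $\tm=O(n^2)$ on every connected graph, by \cite{Non} and
\cite[Ch.~10]{LP}, and this order is attained on a path. On bounded-degree
expanders the theorem gives $O(\log n)$. Part (c), a quantitative form of
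an example in \cite[p.~485]{BT}, shows that the factor $\eta^{-B}$ cannot
be avoided. If all gains lie in $[1/(4B),1/(2B)]$, this factor is at most
$2$, and (a) becomes $O(B\tm\ln(1/\varepsilon))$ with an absolute
constant.}
\end{remark}

The upper bound extends to the velocity-constrained protocol of
\cite{LRG}. Let $V_i\subset\mathbb R^r$ be closed, possibly nonconvex sets
containing the ball of radius $\rho>0$ about the origin. Let
$S_i(z)=ez$, where $e$ is the largest number in $[0,1]$ for which the
segment from $0$ to $ez$ lies in $V_i$. With sampling period $h$, the
protocol is
\begin{equation}\label{second}
\begin{split}
x_i(k+1)&=x_i(k)+hv_i(k),\\
v_i(k+1)&=S_i\Big[(1-p_i(k))v_i(k)\\
&\qquad+h\sum_ja_{ij}\big(x_j(k-\tau_{ij}(k))-x_i(k)\big)\Big].
\end{split}
\end{equation}
Let $e_i(k)$ be the factor $e$ applied at time $k$, and put
$\beta_i(k)=1-e_i(k)(1-p_i(k))$. The gain rule of \cite{LRG} is
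\begin{equation}\label{rule}
0<p_*\le p_i(0)<1,\qquad\beta_i(k)\le p_i(k+1)<1 .
\end{equation}

\begin{theorem}\label{t2}{\rm
Let $a_{ij}=a_{ji}\ge0$ define a fixed connected graph. Suppose that
$s_i=h^2\sum_ja_{ij}$ satisfies $0<s_*\le s_i\le p_*^2/4$, that
(\ref{rule}) holds, and that $0\le\tau_{ij}(k)\le M$. Put
$P_{ij}=h^2a_{ij}/s_i$ and
\[
\Delta_0=\diam\{x_i(-d):0\le d\le M\}+\frac{4h}{p_*}\max_i\|v_i(0)\| .
\]
Then, for $0<\varepsilon\le1/2$ and $k\ge C\tm\ln(1/\varepsilon)$,
\[
\diam\{x_i(k)\}\le\varepsilon\Delta_0,\qquad
h\|v_i(k)\|\le\varepsilon\Delta_0 ,
\]
where $C$ depends only on $M$, $p_*$, $s_*$ and $\rho h/\Delta_0$.}
\end{theorem}

The last theorem shows that neither reversibility nor constancy of the
weights can be dropped.

\begin{theorem}\label{t3}{\rm
(a) Let $0<b\le1$, and let $P_{i,i\pm1}=(1\pm b)/2$ on the ring of
$n\ge3$ agents. Take $\gamma_i(k)=1/2$. There are delays in $\{0,1\}$ and
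an initial history such that $\Delta(k)>\Delta(0)/2$ for all
$k<e^{bn/20}/8-1$.

(b) On the path $1,\dots,n$ with $n$ even, let the edge $\{i,i+1\}$ be
active at time $k$ when $i+k$ is even. An agent $i$ with an active edge to
$j$ sets
\[
x_i(k+1)=\tfrac12x_i(k)+\tfrac12x_j(k-\tau_{ij}),
\]
and the other agents keep their values. There are \emph{constant} delays
in $\{0,1\}$ and an initial history such that $\Delta(k)>\Delta(0)/2$ for
all $k<2^{n/2-2}-4$.}
\end{theorem}

\begin{remark}{\rm
Both systems in Theorem~\ref{t3} have doubly stochastic weights. Without
delays, they halve the disagreement in $O(n^2\log n)$ steps \cite{NOOT}.
In (a), any fixed violation of detailed balance is enough, however small.
Exponential slowdowns caused by fluctuating degrees are known
\cite{AKL,OT2}. In (b), by contrast, every weight matrix is symmetric, and
the slowdown is caused by the delays.}
\end{remark}

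\subsection{Model Transformations in the Proofs of Theorems \ref{t1}
and \ref{t2}}

We bring both systems into a common form in three steps.

Step 1): Each agent $i$ is given finitely many layers $(i,d)$,
$d=0,1,\dots$, and only layer $0$ listens to other agents. The common form
is $X(k+1)=A(k)X(k)$, where
\begin{equation}\label{block}
\begin{split}
X_{i,d}(k+1)={}&\sum_{d'}R_i(k)_{dd'}X_{i,d'}(k)\\
&+1_{\{d=0\}}\gamma_i(k)\sum_jP_{ij}X_{j,\lambda_{ij}(k)}(k).
\end{split}
\end{equation}
The layers $\lambda_{ij}(k)$ are arbitrary. The matrix $R_i(k)$ is
nonnegative and its row $d$ sums to $1-1_{\{d=0\}}\gamma_i(k)$, so $A(k)$
is stochastic. We require the following for all $i,k$, with an integer
$B\ge1$ and constants $q,\alpha\in(0,1]$:
\begin{itemize}
\item[(C1)] $0\le\gamma_i(k)\le\bg<1$;
\item[(C2)] every row sum of $R_i(k+2B-1)\cdots R_i(k)$ is at most $1-q$;
\item[(C3)] every entry in column $0$ of $R_i(k+B-1)\cdots R_i(k)$ is at
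least $\alpha$.
\end{itemize}
Set $\theta=2B/q$ and $\kappa=\bg\theta$. The row sums in (C2) are at
least $1-2B\bg$, so $q\le2B\bg$ and $\kappa\ge1$.

Step 2): For (\ref{model}), put $X_{i,d}(k)=x_i(k-d)$ for $0\le d\le B$,
and $\lambda_{ij}=\tau_{ij}$. The only nonzero entries of $R_i(k)$ are
$R_i(k)_{00}=1-\gamma_i(k)$ and $R_i(k)_{d,d-1}=1$ for $d\ge1$. Every
layer is led to layer $0$ within $B$ steps. Hence (C3) holds with
$\alpha=\eta^B$, and the row sums in (C2) are at most
$e^{-\delta}\le1-\delta/2$. We may therefore take
\begin{equation}\label{par}
\alpha=\eta^B,\quad q=\delta/2,\quad\theta=4B/\delta,\quad
\kappa=4B\bg/\delta .
\end{equation}

Step 3): For (\ref{second}), we use the change of variables of \cite{LRG},
\[
y_i(k)=x_i(k)+2hv_i(k)/\beta_i(k).
\]
Write $\beta=\beta_i(k)$ and $\beta'=\beta_i(k+1)$. Since
$0<e_i(k)\le1$, rule (\ref{rule}) gives $p_*\le\beta\le\beta'<1$.
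Substitution into (\ref{second}) yields
\begin{align*}
x_i(k+1)&=(1-\beta/2)x_i(k)+(\beta/2)y_i(k),\\
y_i(k+1)&=c\,y_i(k)+(1-c-\gamma_i(k))x_i(k)\\
&\quad+\gamma_i(k)\sum_jP_{ij}x_j(k-\tau_{ij}(k)),
\end{align*}
where $c=\beta/2+\beta(1-\beta)/\beta'$ and
$\gamma_i(k)=2e_i(k)s_i/\beta'$. We have $\beta/2\le c\le1-\beta/2$ and
$\gamma_i(k)\le p_*/2\le\beta/2$, so all coefficients are nonnegative.
This is (\ref{block}) with $X_{i,0}(k)=y_i(k)$,
$X_{i,d}(k)=x_i(k-d+1)$ for $1\le d\le M+1$, and
$\lambda_{ij}=1+\tau_{ij}$.

Consequently $\diam X(k)\le\diam X(0)\le\Delta_0$. The argument of $S_i$
then has norm at most $(\beta/2+s_i)\Delta_0/h\le\Delta_0/h$, so
$e_i(k)\ge e_*:=\min\{1,\rho h/\Delta_0\}$ and
$\gamma_i(k)\ge2e_*s_*$. Each layer $d\ge2$ leads to layer $d-1$ with
weight $1$, and layers $0$ and $1$ lead to layer $0$ with weight at least
$p_*/2$. Thus (C1)--(C3) hold with
\begin{equation}\label{par2}
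\bg=\tfrac12,\quad B=M+1,\quad\alpha=(p_*/2)^B,\quad q=2\alpha e_*s_* .
\end{equation}
For (C2), note that layer $0$ carries weight at least $\alpha$ after $B$
factors, and the next factor removes a fraction at least $2e_*s_*$ of it.

\subsection{Contraction Analysis in the Proofs of Theorems \ref{t1}
and \ref{t2}}

In this subsection, Assumption~\ref{a1} and (C1)--(C3) are in force. Let
$H$ be the smallest multiple of $2B$ with
\begin{equation}\label{H}
H\ge8\kappa^2\theta\,\tm/\eta^2 .
\end{equation}
Fix $k_0\ge0$ and put $\Gamma=A(k_0+H+B-1)\cdots A(k_0)$. We show that any
two rows of $\Gamma$ overlap. Lemma~\ref{l1} describes a well-spread part
of each row. Lemma~\ref{l2} shows that mass from two rows merges whenever
it sits at the same agent. Lemma~\ref{l3} gives the energy estimate, and
Lemma~\ref{l4} combines these facts.

We reverse time by writing $\hat A(t)=A(k_0+H+B-1-t)$, and likewise
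$\hat R_i(t)$, $\hg_i(t)$ and $\hat\lambda_{ij}(t)$. Fix a row $(i_0,d_0)$
of $\Gamma$. Let $Y_0=i_0,Y_1,\dots$ be a Markov chain with matrix $P$.
Let $U_t$ and $U_t'$, $t\ge0$, be uniform on $[0,1]$, independent of each
other and of $Y$. We build a walk $Z_t$ with a jump counter $N_t$,
starting from $Z_0=(i_0,d_0)$ and $N_0=0$. Suppose that $Z_t=(i,d)$, where
$i=Y_{N_t}$.
\begin{itemize}
\item If $d=0$ and $U_t<\hg_i(t)$, the walk \emph{jumps}:
$N_{t+1}=N_t+1$ and $Z_{t+1}=(j,\hat\lambda_{ij}(t))$ with
$j=Y_{N_t+1}$.
\item Otherwise $N_{t+1}=N_t$, and $U'_t$ is used to select
$Z_{t+1}=(i,d')$ with probability proportional to $\hat R_i(t)_{dd'}$.
\end{itemize}
Then $Z$ has transition matrices $\hat A(t)$, and the law of $Z_{H+B}$ is
the chosen row of $\Gamma$.

Next we extract a stationary part, in the manner of strong stationary
times \cite{AD}. Let $K=\mathrm{Bin}(2\tm,1/2)$ be independent of
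everything above. Then $Y_K$ has law $Q^{2\tm}(i_0,\cdot)$. Using one more
independent coin, declare an event $F$ to occur with probability
$\pi_j/(4Q^{2\tm}(i_0,j))$ when $Y_K=j$. This number is at most $1$ by
(\ref{sep}). We obtain
\begin{equation}\label{stat}
\mathbb P(F)=\tfrac14,\qquad
\mathbb P(Y_{K+l}=j\mid F)=\pi_j\quad(l\ge0).
\end{equation}
Define
\begin{align*}
\mu_t(j,d)&=\mathbb P(N_t\ge K,\ Z_t=(j,d)\mid F),\\
u_t(j)&=\mathbb P(N_t<K,\ Y_K=j\mid F),\\
m_t(j)&=u_t(j)+\textstyle\sum_d\mu_t(j,d),\\
\varphi_t(j)&=\hg_j(t)\mu_t(j,0).
\end{align*}

\begin{lemma}\label{l1}{\rm
For $0\le t<H+B$, the following hold.
\begin{itemize}
\item[(a)] $\mu_{t+1}\ge\mu_t\hat A(t)$.
\item[(b)] $m_0=\pi$ and $m_{t+1}-m_t=\varphi_t(P-I)$.
\item[(c)] $u_t(j)\le\pi_j$ and $\sum_d\mu_t(j,d)\le(1+\bg t)\pi_j$.
\item[(d)] $\sum_{t<H}|u_t|_1\le2\theta\tm$ and
$\sum_{t<H}|\varphi_t|_1\ge H/\theta-2\tm$.
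\end{itemize}}
\end{lemma}

\noindent\textbf{Proof:}
(a). The event $F\cap\{K\le N_t=l,\ Z_t=(j,d)\}$ is determined by $K$, the
extra coin, $Y_0,\dots,Y_l$, and the uniform variables with indices below
$t$. Given this event, $Y_{l+1}$ therefore has law $P(j,\cdot)$, and the
next step of $Z$ follows $\hat A(t)$. Since $N_t\ge K$ implies
$N_{t+1}\ge K$, (a) follows.

(b). The vector $m_t$ is the law of $Y_{\max\{N_t,K\}}$ given $F$, so
$m_0=\pi$ by (\ref{stat}). The index $\max\{N_t,K\}$ increases exactly
when $N_t\ge K$ and the walk jumps. By the proof of (a), this happens from
$i$ to $j$ with conditional probability $\varphi_t(i)P_{ij}$.

(c). The first bound follows from (\ref{stat}). For the second, let
$G_t=\#\{s<t:U_s<\bg\}$. Then $N_t\le G_t$, and $G_t$ is independent of
$(Y,K,F)$. Hence
\begin{align*}
\sum_d\mu_t(j,d)&=\sum_{l\ge0}\mathbb P(N_t=K+l,\ Y_{K+l}=j\mid F)\\
&\le\sum_{l\ge0}\mathbb P(G_t\ge l)\,\pi_j=(1+\bg t)\pi_j .
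\end{align*}

(d). Condition on $(Y,K,F)$. By (C2), each block of $2B$ steps contains a
jump with probability at least $q$, whatever happened before. Thus
$N_{2Bl}$ stochastically dominates $\mathrm{Bin}(l,q)$ for $2Bl\le H$.
Since $K\le2\tm$,
\[
\sum_{t<H}|u_t|_1\le2B\sum_{l\ge0}\mathbb P(\mathrm{Bin}(l,q)<2\tm)
=2B\,\frac{2\tm}{q},
\]
which equals $2\theta\tm$. Finally,
\[
\sum_{t<H}|\varphi_t|_1=\mathbb E[(N_H-K)^+\mid F]\ge\frac{qH}{2B}-2\tm .
\]
\hfill$\blacksquare$

Carry out the same construction for a second row of $\Gamma$, and mark its
quantities with primes. Put
\begin{gather*}
w_t=\mu_t-\mu'_t,\qquad o_t=\mu_t\wedge\mu'_t,\qquad
\Omega=|o_{H+B}|_1,\\
W_t^\pm(j)=\sum_dw_t^\pm(j,d).
\end{gather*}

\begin{lemma}\label{l2}{\rm
$|o_t|_1\le\Omega$ for $t\le H+B$, and
\[
\sum_{t<H}\sum_j\min\{W_t^+(j),W_t^-(j)\}\le B\Omega/\alpha .
\]}
\end{lemma}

\noindent\textbf{Proof:}
Lemma~\ref{l1}(a) gives $o_{t+1}\ge o_t\hat A(t)$, so $|o_t|_1$ is
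nondecreasing. For $t<H$, let $\Phi=\hat A(t)\cdots\hat A(t+B-1)$. Each
$\hat A(s)$ dominates the block-diagonal auxiliary matrix with blocks
$\hat R_j(s)$. Hence (C3) gives
$(w_t^\pm\Phi)(j,0)\ge\alpha W_t^\pm(j)$. Moreover,
\[
\mu_{t+B}\ge o_t\Phi+w_t^+\Phi,\qquad\mu'_{t+B}\ge o_t\Phi+w_t^-\Phi .
\]
Taking the minimum and summing over all states, we get
\[
|o_{t+B}|_1\ge|o_t|_1+\alpha\sum_j\min\{W_t^+(j),W_t^-(j)\}.
\]
Now sum over $t<H$. After telescoping, at most $B$ positive terms remain,
each at most $\Omega$.
\hfill$\blacksquare$

\begin{lemma}\label{l3}{\rm
Let $D=\sum_{t<H}\sum_j\hg_j(t)\,w_t(j,0)^2/\pi_j$. Then
\[
\frac\eta2D\le\frac{2\bg^2HB}{\alpha}\,\Omega
+\frac{2\bg\theta\tm}{\eta}.
\]}
\end{lemma}

\noindent\textbf{Proof:}
Put $f_t(j)=\hg_j(t)w_t(j,0)/\pi_j$, $g_t=\sum_{s<t}f_s$ and
$\sigma_t=m_t-m'_t$. By Lemma~\ref{l1}(b), $\sigma_0=0$. Reversibility
gives $\sum_i\pi_if_t(i)P_{ij}=\pi_j(Pf_t)(j)$, so the same lemma yields
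\[
\sigma_t(j)=-\pi_j(Lg_t)(j).
\]
Since $L$ is self-adjoint with spectrum in $[0,2]$,
\begin{align*}
0\le\langle g_H,Lg_H\rangle
&=\sum_{t<H}\big(2\langle f_t,Lg_t\rangle+\langle f_t,Lf_t\rangle\big)\\
&\le-2\sum_{t<H}\sum_jf_t(j)\sigma_t(j)+2\bg D .
\end{align*}
That is,
\begin{equation}\label{energy}
\sum_{t<H}\sum_j\frac{\hg_j(t)}{\pi_j}\,w_t(j,0)\,\sigma_t(j)\le\bg D .
\end{equation}

Fix $t<H$ and $j$, and write $z=w_t(j,0)$ and $\xi=u_t(j)-u'_t(j)$. Then
$\sigma_t(j)=z+\sum_{d\ge1}w_t(j,d)+\xi$. Only layers whose sign is
opposite to that of $z$ contribute negatively to
$z\sum_{d\ge1}w_t(j,d)$. Hence, using also
$|z\xi|\le\eta z^2/2+\xi^2/(2\eta)$,
\[
z\,\sigma_t(j)\ge\Big(1-\frac\eta2\Big)z^2-W_t^+(j)W_t^-(j)
-\frac{\xi^2}{2\eta}.
\]
Insert this into (\ref{energy}) and use $1-\bg=\eta$ to obtain
\begin{equation}\label{mid}
\frac\eta2D\le\bg\sum_{t<H}\sum_j\frac1{\pi_j}
\Big(W_t^+(j)W_t^-(j)+\frac{\xi^2}{2\eta}\Big).
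\end{equation}
By (\ref{H}), $\bg H\ge1$, so Lemma~\ref{l1}(c) gives
$W_t^\pm(j)\le2\bg H\pi_j$. Therefore
\[
W_t^+(j)W_t^-(j)/\pi_j\le2\bg H\min\{W_t^+(j),W_t^-(j)\},
\]
and Lemma~\ref{l2} bounds the sum of these terms by
$2\bg HB\Omega/\alpha$. Lemma~\ref{l1}(c) also gives
$\xi^2/\pi_j\le u_t(j)+u'_t(j)$. By Lemma~\ref{l1}(d), the sum of these
terms is at most $4\theta\tm$. Substituting both bounds into (\ref{mid})
proves the claim.
\hfill$\blacksquare$

\begin{lemma}\label{l4}{\rm
For system (\ref{block}) and $0<\varepsilon\le1/2$, we have
$\diam X(k)\le\varepsilon\diam X(0)$ for some integer
\[
k\le\frac{180\,\kappa^5\theta}{\alpha\eta^3}\;\tm\ln\frac1\varepsilon ,
\]
and hence for all later $k$.}
\end{lemma}

\noindent\textbf{Proof:}
We first show that
\begin{equation}\label{omega}
\Omega\ge\alpha\eta/(4\kappa^3).
\end{equation}
This is clear if $\Omega\ge1/(4\kappa)$, so suppose that
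$\Omega<1/(4\kappa)$. Let $J=\sum_{t<H}\sum_j\hg_j(t)|w_t(j,0)|$. Since
$|w_t|=\mu_t+\mu'_t-2o_t$ entrywise, Lemmas~\ref{l1}(d) and \ref{l2} give
\[
J\ge2H/\theta-4\tm-2\bg H\Omega\ge H/\theta .
\]
Here $4\tm\le H/(2\theta)$ by (\ref{H}), and
$2\bg H\Omega\le H/(2\theta)$. By the Cauchy--Schwarz inequality,
$J^2\le D\sum_{t<H}\sum_j\hg_j(t)\pi_j\le D\bg H$. Hence
$D\ge H/(\bg\theta^2)$. Insert this into Lemma~\ref{l3} and multiply by
$\bg\theta^2/H$:
\[
\frac\eta2\le\frac{2\bg B\kappa^2}{\alpha}\,\Omega
+\frac{2\kappa^2\theta\tm}{\eta H}
\le\frac{\kappa^3}{\alpha}\,\Omega+\frac\eta4 .
\]
The last step uses $2\bg B=\kappa q\le\kappa$ and (\ref{H}). This proves
(\ref{omega}).

Since $\mathbb P(F)=1/4$, the two rows of $\Gamma$ dominate
$\mu_{H+B}/4$ and $\mu'_{H+B}/4$, respectively. The rows and $k_0$ were
arbitrary, so (\ref{dob}) gives
\[
\diam X(k_0+H+B)\le\Big(1-\frac{\alpha\eta}{16\kappa^3}\Big)\diam X(k_0).
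\]
Because $\theta\ge2B$, we have $H+B\le10\kappa^2\theta\tm/\eta^2$. The
number of such blocks needed is at most
\[
\Big\lceil\frac{16\kappa^3}{\alpha\eta}\ln\frac1\varepsilon\Big\rceil
\le\frac{18\kappa^3}{\alpha\eta}\ln\frac1\varepsilon ,
\]
since $16\ln2>11$. Multiplying the two bounds completes the proof.
\hfill$\blacksquare$

\smallskip
\noindent\textbf{Proof of Theorem \ref{t1}:}
(a). Apply Lemma~\ref{l4} with (\ref{par}), noting that
$\Delta(k)=\diam X(k)$.

(b). Use no delays. Let all gains be $1/2$ when $k\equiv B-1\pmod B$, and
$0$ otherwise. Then $x(B\tm-1)=Q^{\tm-1}x(0)$. Some row of $Q^{\tm-1}$ is
at total variation distance more than $1/4$ from $\pi$. As $\pi$ is a
mixture of the rows, two rows are more than $1/4$ apart. Take as constant
initial history the indicator of a set on which they differ by more than
$1/4$, times a unit vector. Then $\Delta(B\tm-1)>\Delta(0)/4$.

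(c). Take $\gamma_i(k)=\bg$, $\tau_{ij}(k)=k\bmod B$, and a constant
history with $x_1\ne x_2$. Over each block of $B$ steps, $x_1-x_2$ is
multiplied by $2\eta^B-1$. We may assume $\eta^B\le1/4$, since otherwise
the bound is negative. For $l<\eta^{-B}/4$, Bernoulli's inequality gives
$(1-2\eta^B)^l>1/2$, and so $\Delta(lB)>\Delta(0)/2$.
\hfill$\blacksquare$

\smallskip
\noindent\textbf{Proof of Theorem \ref{t2}:}
The matrix $P$ is reversible, with $\pi_i$ proportional to $s_i$. Apply
Lemma~\ref{l4} with (\ref{par2}), and use $\diam X(0)\le\Delta_0$ and
$h\|v_i(k)\|\le\|y_i(k)-x_i(k)\|$.
\hfill$\blacksquare$

\subsection{Slow Delay Patterns in the Proof of Theorem \ref{t3}}

It is enough to consider scalar states with values in $[0,1]$.

\smallskip
\noindent\textbf{Proof of Theorem \ref{t3}:}
(a). The delays will trap the backward walk in one of two rotating arcs.
Let $c=2b/5$, and give the pair $(i,k)$ the phase $i+ck$ modulo $n$. Set
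$\tau_{ij}(k)=1$ if the phase of $(i,k+1)$, reduced modulo $n/2$, lies in
$[0,n/4)$. Set $\tau_{ij}(k)=0$ otherwise. For $k\in\{-1,0\}$, let
$x_i(k)=1$ if the phase of $(i,k)$ is at distance less than $n/4$ from
$0$, and let $x_i(k)=0$ otherwise.

Consider the walk that moves from $(i,k+1)$ to $(i,k)$ with probability
$1/2$, and to $(i\pm1,k-\tau)$ with probability $(1\pm b)/4$, where $\tau$
is the delay just defined. Started at $(i,k)$, it reaches a time in
$\{-1,0\}$ within $k$ moves, and $x_i(k)$ is the expected initial value at
the point reached.

Fix a center $z\in\{0,n/2\}$ and a time $k$. Choose $i$ so that the phase
of $(i,k)$ is within $1/2$ of $z$. Let $\zeta$ be the phase minus $z$,
followed as a real number along the walk. Stop also if $|\zeta|\ge n/4$.
Before stopping, $\tau=1$ exactly when $\zeta\ge0$. The increment of
$\zeta$ is $-c$ or $\pm1-c(1+\tau)$. It lies in an interval of length $2$,
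its absolute value is less than $2$, and its mean is
\[
b/2-c-c\tau/2=b/10-b\tau/5 .
\]
The mean is thus $-b/10$ for $\zeta\ge0$ and $b/10$ for $\zeta<0$.

Let $\omega=b/5$. If $|\zeta|\ge2$, the move does not change the sign of
$\zeta$. By Hoeffding's lemma, it then multiplies the expectation of
$e^{\omega|\zeta|}$ by at most $e^{-\omega b/10+\omega^2/2}=1$. If
$|\zeta|<2$, the move increases $e^{\omega|\zeta|}$ by at most
$e^{4/5}-1<2$. Hence $\mathbb E\,e^{\omega|\zeta|}\le2(k+1)$ at the
stopping time. By Markov's inequality, the walk reaches $|\zeta|\ge n/4$
with probability at most $2(k+1)e^{-bn/20}$. Otherwise it ends at the
value $1$ if $z=0$, and at the value $0$ if $z=n/2$. Therefore
\[
\Delta(k)\ge1-4(k+1)e^{-bn/20},
\]
which exceeds $1/2$ in the stated range.

(b). Let $\tau_{ij}=1$ if $j$ is strictly closer than $i$ to the midpoint
$(n+1)/2$, and let $\tau_{ij}=0$ otherwise. Take the constant initial
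history equal to $0$ for $i\le n/2$ and to $1$ for $i>n/2$. Define
$\Psi(i,k)=2^i$ if $i+k$ is even, and $\Psi(i,k)=\frac32\,2^i$ if $i+k$ is
odd. We claim that
\begin{equation}\label{super}
2^{n/2}x_i(k)\le\Psi(i,k)+k+1\quad(1\le i\le n/2,\ k\ge-1).
\end{equation}
This is clear for $k\le0$. It is also clear for $i=n/2$, because
$x_i(k)\le1$. For $i<n/2$ we use induction on $k$, with three cases.
\begin{itemize}
\item If $i+k$ is even, then $x_i(k+1)$ is the average of $x_i(k)$ and
$x_{i+1}(k-1)$, and
$\frac12\Psi(i,k)+\frac12\Psi(i+1,k-1)=\Psi(i,k+1)$.
\item If $i+k$ is odd and $i>1$, then $x_i(k+1)$ is the average of
$x_i(k)$ and $x_{i-1}(k)$, and
$\frac12\Psi(i,k)+\frac12\Psi(i-1,k)=\Psi(i,k+1)$.
\item If $i=1$ and $k$ is even, then $x_1(k+1)=x_1(k)$ and
$\Psi(1,k)=\Psi(1,k+1)+1$.
\end{itemize}
In each case (\ref{super}) passes to $k+1$. Hence
$x_1(k)\le(k+4)2^{-n/2}$. As $n$ is even, the system is invariant under
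$i\mapsto n+1-i$, $x\mapsto1-x$. Thus $x_n(k)=1-x_1(k)$ and
$\Delta(k)\ge1-2(k+4)2^{-n/2}$, which exceeds $1/2$ in the stated range.
\hfill$\blacksquare$

\section{A Numerical Example}
Take the path of Theorem~\ref{t3}(b) with $n=100$, and ask how long it
takes to halve the disagreement. The figures below are evaluations of
bounds, not simulations.

Without delays, the two alternating updates are orthogonal projections
whose ranges meet at the angle $\pi/100$. The diameter at time $k$ is then
at most $5\sqrt2\cos^{k-1}(\pi/100)$ times the initial one, so $5400$
steps suffice. With the constant one-step delays of Theorem~\ref{t3}(b),
at least $2^{48}-4\approx2.8\times10^{14}$ steps can be needed.

Now keep the same messages and delays, but let each agent store the last
value received from each neighbor. Let it run (\ref{model}) with
$\gamma_i(k)=1/2$, $P_{i,i\pm1}=1/2$ and $P_{11}=P_{nn}=1/2$. Stored
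values are at most two steps old, so $B=2$, $\delta=1$ and $\kappa=4$.
The chain $Q$ is a projection of the lazy walk on a cycle of length $2n$,
which gives $\tm\le4n^2$ \cite[Ch.~5]{LP}. Theorem~\ref{t1} then
guarantees $1.4\times10^{12}$ steps against every admissible delay
pattern. The constant is far from optimal, but this bound grows like
$n^2$, whereas the previous one grows like $2^{n/2}$.

\section{Conclusions}
The convergence time of the agreement algorithm under arbitrary bounded
delays has been studied. On every fixed reversible network, it equals the
mixing time up to a constant independent of the network, even with
adversarial state-dependent gains. The upper bound also holds for double
integrators with nonconvex velocity constraints. For directed doubly
stochastic weights, and for switching symmetric weights, one-step delays
can make the time exponential. The proofs use augmented stochastic
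matrices like those of \cite{LRG}, but confine the positive-column estimate to single
agents and pass between agents by an energy identity. We have not
determined the best constant in Theorem~\ref{t1}, nor whether the
coefficient of $\ln(1/\varepsilon)$ can be lowered from the mixing time to
the relaxation time.

\end{document}
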